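\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\RHom}{R\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Gr}{Gr}
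\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Rational curves, Hecke correspondences\\ and the Igusa cusp form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the moduli spaces of rational curves which underlie the Yau--Zaslow formula in higher dimensions. Every primitive curve class on a variety of $K3^{[n]}$ type deforms to a class of minimal degree on a moduli space of stable objects on a K3 surface. For such a class we prove that the space of genus $0$ stable maps is isomorphic to the scheme of pencils of morphisms between two stable objects, and that the reduced virtual class is the Thom--Porteous class.

We deduce an identity of algebraic cycles: the $2$-point Gromov--Witten class is a Hecke correspondence composed with its transpose, minus a multiple of the diagonal.

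There are two applications. First, the Fourier coefficients of the reciprocal of the Igusa cusp form are self-intersection numbers of Lagrangian varieties of exact triangles. Second, the moduli space of elliptic curves of minimal degree is the same for an infinite series of holomorphic symplectic varieties of different dimensions. In particular, every moduli space of primitive class attached to a very general cubic fourfold contains exactly $3780$ elliptic curves of minimal degree with a given general $j$-invariant.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
\subsection{The Yau--Zaslow formula}
The number of rational curves in a primitive class of square $2h-2$ on a K3 surface is the coefficient of $q^{h-1}$ in $1/\Delta$, where $\Delta=q\prod_{l\geq1}(1-q^l)^{24}$. Bryan and Leung \cite{BL} proved this by specializing to an elliptic surface. Beauville \cite{Bea99} located the rational curves inside a moduli space of sheaves, whose Euler number is the required coefficient.

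Oberdieck \cite{Obe18} extended the first method to the Hilbert schemes $\Hilb^n(S)$ of a K3 surface $S$. His formulas involve the series
\[
\mathsf F=(y^{1/2}+y^{-1/2})\prod_{l\geq1}\frac{(1+yq^l)(1+y^{-1}q^l)}{(1-q^l)^2},
\qquad
\mathsf G=\mathsf F^2\Big(y\frac{d}{dy}\Big)^2\log\mathsf F .
\]
Much is now known about the invariants. In genus $0$ with at most three markings they satisfy a multiple cover formula and are coefficients of quasi-Jacobi forms \cite{Obe24a,Obe24b}. Their relation to the Igusa cusp form, conjectured in \cite{OP16}, is a theorem \cite{OPi18,OS20,Nes21,Obe24a}.

Less is known about the curves themselves. Extremal curves are described by wall-crossing \cite{BM14b}. For classes of positive square and $n\geq2$, explicit descriptions have come from the projective geometry of particular families, such as Fano varieties of lines \cite{OSY19,NO21} and EPW varieties \cite{KKM22}. In this paper we give a description in the spirit of Beauville's, in every dimension and for every deformation type of primitive class.

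\subsection{Moduli spaces of stable objects}
Let $\CD$ be the derived category $D^b(S)$ of a projective K3 surface, or the Kuznetsov component of a cubic or Gushel--Mukai fourfold. Let $\widetilde H$ be its Mukai lattice and $\Lambda\subset\widetilde H$ the algebraic part. Fix a stability condition $\sigma$ in the distinguished component, with central charge $Z:\Lambda\to\BC$.

\begin{defn}
A pair $(v,\alpha)$ of vectors in $\Lambda$ is \emph{basic} if $Z(v)$ and $Z(\alpha)$ generate the group $Z(\Lambda)$ and $\operatorname{Im}\big(Z(\alpha)/Z(v)\big)<0$.
\end{defn}

For a basic pair we write
\begin{equation}\label{gram}
v^2=2n-2,\qquad \alpha^2=2h-2,\qquad (\alpha,v)=k,
\end{equation}
and we assume $n\geq2$. The moduli space $X=M(v)$ of stable objects of class $v$ is a projective variety of $K3^{[n]}$ type with $H_2(X,\BZ)=\widetilde H/\BZ v$. The image
\[ \beta\in H_2(X,\BZ) \]
of $\alpha$ is primitive, and has degree $1$ with respect to a divisor whose degree on every curve is a positive integer. The following shows that nothing is lost, for Gromov--Witten theory in primitive classes, by working with basic pairs.

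\begin{prop}\label{realize}
For all $n\geq2$ and $h,k\in\BZ$ there is a K3 surface $S$, a stability condition on $D^b(S)$, and a basic pair satisfying \eqref{gram}. Every variety of $K3^{[n]}$ type with a primitive curve class is deformation equivalent to one of the resulting pairs $(X,\beta)$.
\end{prop}

Replacing $\alpha$ by $\alpha+lv$ does not change $\beta$. Hence we may assume $h\geq0$, and we do so from now on.

\subsection{Rational curves}
Consider the product of holomorphic symplectic varieties
\[ B=M(\alpha)\times M(\alpha+v), \]
with (possibly twisted) universal objects $\CF$ and $\CG$. The complex $K=\RHom(\CF,\CG)$ on $B$ is represented by a map of vector bundles $K^0\to K^1$. It has rank $1-m$, where
\[ m=2h+k-1 . \]
Let $V$ be the tautological subbundle on the Grassmann bundle $\Gr(2,K^0)$. The \emph{scheme of pencils} $P\subset\Gr(2,K^0)$ is the zero scheme of the induced section of $V^\vee\otimes K^1$. Its points are the triples $(F,G,V)$ with $V\subset\Hom(F,G)$ of dimension $2$.

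\begin{thm}\label{thmA}
Sending a pencil $V$ to the map $\p(V)\to X$, $[\varphi]\mapsto\Cone(\varphi)$, defines an isomorphism of schemes
\[ P\ \xrightarrow{\ \cong\ }\ \Mbar_{0,0}(X,\beta). \]
It identifies the localized top Chern class of $V^\vee\otimes K^1$ with the reduced virtual class. In particular, the pushforward of $[\Mbar_{0,0}(X,\beta)]^{\red}$ to $B$ is
\[ c_{m+1}(-K)^2-c_m(-K)\,c_{m+2}(-K). \]
\end{thm}

No genericity or transversality assumption is made. The universal curve is $\p(V)$, and the spaces of marked stable maps are its relative Fulton--MacPherson spaces. So Theorem~\ref{thmA} expresses all genus $0$ Gromov--Witten classes of $(X,\beta)$, as algebraic cycles, by Chern classes of universal objects.

\subsection{Quantum multiplication}
Let $\Gamma=\Gamma(v,\alpha)$ be the moduli scheme of exact triangles
\[ F\to G\to E\to F[1],\qquad F\in M(\alpha),\quad G\in M(\alpha+v),\quad E\in M(v), \]
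see Section~\ref{secGamma}. We call the image $\mathsf T$ of $[\Gamma]$ in the Chow group of $X\times B$ the \emph{Hecke correspondence}. Let
\[ \mathsf Q_\beta=(\ev_1\times\ev_2)_*[\Mbar_{0,2}(X,\beta)]^{\red}. \]
By the divisor equation, the contribution of $\beta$ to reduced quantum multiplication by a divisor $D$ is $(D\cdot\beta)\,\mathsf Q_\beta$.

\begin{thm}\label{thmB}
The scheme $\Gamma$ is a local complete intersection, and $\Gamma\to X\times B$ is finite with Lagrangian image. In the rational Chow group of $X\times X$ we have
\[ \mathsf Q_\beta=\mathsf T^t\circ\mathsf T-\kappa\,[\Delta_X] \]
for a constant $\kappa$. If $\CD=D^b(S)$, then $\kappa$ is the coefficient of $y^kq^{h-1}$ in the expansion of $\mathsf G^n/(\mathsf F^2\Delta)$ in $\BQ((y))((q))$.
\end{thm}

Conjecture B of \cite{Obe18} writes the $2$-point operator as an operator on Fock space minus the scalar $\mathsf G^n/(\mathsf F^2\Delta)$. In the proof of Theorem~\ref{thmB}, this scalar arises as the excess contribution of the diagonal to $\Gamma\times_B\Gamma$.

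\subsection{Application 1: The Igusa cusp form}
Write the elliptic genus of a K3 surface as $\sum a(4l-j^2)p^jq^l=2p^{-1}+20+2p+O(q)$. With $p=-y$, the Igusa cusp form is
\[ \chi_{10}=pq\tilde q\prod_{j,l,d}\big(1-p^jq^l\tilde q^d\big)^{a(4ld-j^2)}, \]
where $l,d\geq0$, $j\in\BZ$, and $j<0$ if $l=d=0$. We expand its reciprocal in $\BQ((y))((q))((\tilde q))$.

The double point formula assigns to $(X,\beta)$ the virtual number of nodal rational curves
\[
\nu(X,\beta)=\frac12\left(\int_{X\times X}\mathsf Q_\beta\cdot[\Delta_X]-\int_{[\Mbar_{0,1}(X,\beta)]^{\red}}\frac{\ev^*c(T_X)}{1-\psi}\right).
\]
This is also the expected number of elliptic curves of class $\beta$ with fixed $j$-invariant, compare \cite{NO21}. Let $e(\Gamma)$ be the degree of the top Chern class of the virtual tangent bundle of the local complete intersection $\Gamma$.

\begin{thm}\label{thmC}
For every basic pair in $D^b(S)$,
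\[
\left[-\frac1{\chi_{10}}\right]_{y^kq^{h-1}\tilde q^{n-1}}
=\int_{X\times B}\mathsf T\cdot\mathsf T
=(-1)^{m}e(\Gamma)+2\nu(X,\beta).
\]
\end{thm}

If all rational curves of class $\beta$ are immersed, then $\Gamma$ is smooth (Proposition~\ref{smooth}), and $e(\Gamma)$ is its topological Euler number.

The three vertices of a triangle play symmetric roles. This yields a relation between Gromov--Witten invariants in different dimensions. For a primitive curve class $\beta$ on a variety $X$ of $K3^{[n]}$ type, let $L(X,\beta)$ be the rank $2$ lattice with Gram matrix \eqref{gram}, for any basic pair provided by Proposition~\ref{realize}. It is positive definite exactly when $\beta^2>0$.

\begin{cor}\label{corC}
If $\beta^2>0$, the number $\nu(X,\beta)$ depends only on the isomorphism class of the lattice $L(X,\beta)$.
\end{cor}

\subsection{Application 2: Elliptic curves}
For elliptic curves the symmetry holds on the level of moduli spaces. Let $M_{1,0}(X,\beta)$ be the space of stable maps whose domain is a smooth curve of genus $1$.

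\begin{thm}\label{thmD}
Let $(v,\alpha)$ and $(v',\alpha')$ be basic pairs which span the same sublattice of $\Lambda$, with $v^2,v'^2>0$. There is an isomorphism
\[ M_{1,0}(M(v),\beta)\cong M_{1,0}(M(v'),\beta') \]
which preserves the $j$-invariant of the domain.
\end{thm}

For a very general cubic fourfold we have $\Lambda=A_2$. The primitive vectors $v\in A_2$ give varieties $M(v)$ of Picard rank $1$ and dimensions $4,8,16,28,40,\dots$. The first is the Fano variety of lines and the second is the Lehn--Lehn--Sorger--van Straten eightfold \cite{LPZ23}. Nesterov and Oberdieck \cite{NO21} counted the elliptic curves on the first. We obtain the count for the whole series.

\begin{cor}\label{corD}
For a very general cubic fourfold and every primitive $v\in A_2$, the variety $M(v)$ contains exactly $3780$ curves of minimal degree whose normalization is an elliptic curve with a given general $j$-invariant.
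\end{cor}

\subsection{Related work and limitations}
Correspondences defined by exact sequences are the basis of \cite{Nak97,KY00,Mar01}, and were proposed as a product of BPS states by Harvey and Moore \cite{HM98}. Theorem~\ref{thmB} is a compact analogue of the formula of Maulik and Okounkov \cite{MO19} for quantum multiplication on quiver varieties. Theorem~\ref{thmC} resembles Gaiotto's physical derivation of $1/\chi_{10}$ from string junctions \cite{Gai05}.

The stability of cones (Lemma~\ref{cones}) is a known argument, used systematically by Li, Lin, Pertusi and Zhao \cite{LLPZ24}. The finiteness of the map $\varphi\mapsto\Cone(\varphi)$ also appears in the preprint arXiv:2612.44494. Lemma~\ref{key}, on which everything below rests, is a refinement of the positivity lemma of Bayer and Macr\`i \cite{BM14a}. Str{\o}mme \cite{Str87} described rational curves in Grassmannians by pencils of linear maps. Fourier--Mukai transforms along an elliptic curve were applied to curve counting in \cite{OS20}. The closest precedent for Theorem~\ref{thmD} is \cite{KKM22}, where elliptic curves of minimal degree on double EPW sextics and cubes are compared by projective geometry.

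We treat primitive classes only. The value of $\kappa$ and the first equality in Theorem~\ref{thmC} use evaluations from \cite{Obe24a}, so we do not give a new proof of the Igusa cusp form conjecture. We also do not prove that $\nu(X,\beta)$ is enumerative in general.

\subsection{Plan of the paper}
Section~1 contains the two stability lemmas and the proof of Proposition~\ref{realize}. In Section~2 we prove Theorem~\ref{thmA}. In Section~3 we study $\Gamma$ and prove Theorem~\ref{thmB} up to the value of $\kappa$. In Section~4 we compute $\kappa$ and prove Theorem~\ref{thmC}. Elliptic curves are treated in Section~5.

\section{Preliminaries}
\subsection{Notation}
We work over $\BC$, and Chow groups have rational coefficients. Projective bundles parametrize lines. The category $\CD$ is an admissible subcategory of the derived category of a smooth projective variety, and families of objects are understood as in \cite{BLM21}. The Serre functor of $\CD$ is $[2]$, and the Mukai pairing is $-\chi$.

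Universal objects may be twisted by Brauer classes. Twisted perfect complexes on smooth projective varieties have finite resolutions by twisted vector bundles. The associated Grassmann bundles are ordinary projective varieties, and bundles such as $V^\vee\otimes K^1$ are untwisted. Rational Chern classes of twisted complexes are defined as usual, after a formal twist by a $\BQ$-line bundle. For two families we write $[\CF,\CG]$ for the $K$-theory class of $\RHom(\CF,\CG)$ on the base.

\subsection{Moduli spaces}\label{facts}
We use the following results of \cite{BM14a} for K3 surfaces, \cite{BLM21} for cubic fourfolds, and \cite{PPZ22} for Gushel--Mukai fourfolds. Let $w\in\Lambda$ be primitive, and suppose that all semistable objects of class $w$ are stable. (The moduli space then agrees with the one for a nearby generic stability condition.)
\begin{itemize}
\item The moduli space $M(w)$ of stable objects of class $w$, up to even shifts, is empty if $w^2<-2$. Otherwise it is a smooth projective irreducible symplectic variety of dimension $w^2+2$, deformation equivalent to a Hilbert scheme of points on a K3 surface. If $\CE$ is the universal object, then
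\begin{equation}\label{tangent} T_{M(w)}=2-[\CE,\CE]. \end{equation}
\item The Chern character of $\CE$ defines the Mukai homomorphism $\theta_w:w^\perp\to H^2(M(w),\BZ)$. It sends a fixed generator of $\widetilde H^{2,0}$ to a symplectic form $\eta_w$. For $w^2>0$ it is a Hodge isometry.
\end{itemize}
Let $C$ be a smooth connected projective curve. A map $f:C\to M(w)$ is given by a family $\CE$ on $C$, unique up to a line bundle. Let
\[ \Phi_\CE:D^b(C)\to\CD \]
be the functor with kernel $\CE$. For $w^2>0$ we identify $H_2(M(w),\BZ)$ with $\widetilde H/\BZ w$ by the dual of $\theta_w$. Then $f_*[C]$ is the class of $\Phi_\CE(\CO_C)$. The class of $\Phi_\CE(L)$, for a line bundle $L$, is obtained from that of $\Phi_\CE(\CO_C)$ by adding $(\deg L)w$.

If $C\to T$ is a family of smooth projective curves, torsion Brauer classes on $C$ vanish \'etale locally on $T$. So a map $C\to M(w)$ is given by an untwisted family \'etale locally on $T$.

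\subsection{Two stability lemmas}
Let $(v,\alpha)$ be a basic pair. In this subsection we allow any value of $v^2$. After applying an element of $\widetilde{\mathrm{GL}}{}_2^+(\mathbb R)$, which does not change the stable objects, we have
\[ Z(v)=-1,\qquad Z(\alpha)=i,\qquad Z(\Lambda)=\BZ[i]. \]
Let $\CA$ be the heart formed by the objects with phases in $(0,1]$. We call $r=\operatorname{Im}Z$ the \emph{rank}. Objects of $\CA$ have non-negative integer rank, and those of rank $0$ have phase $1$. Stable objects of class $\alpha$, $\alpha+v$, $v$ are taken in $\CA$, so their phases are $\frac12$, $\frac34$, $1$.

\begin{lemma}\label{cones}
\begin{enumerate}
\item[(i)] Every object of $\CA$ of class $v$ is simple, hence stable.
\item[(ii)] For an object of $\CA$ of rank $1$, stability, semistability, and the absence of non-zero subobjects of rank $0$ are equivalent.
\item[(iii)] Let $F\in M(\alpha)$, $G\in M(\alpha+v)$ and $E\in M(v)$. A non-zero map $F\to G$ is injective with cokernel in $M(v)$. A non-zero map $G\to E$ is surjective with kernel in $M(\alpha)$.
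\item[(iv)] The groups $\Ext^j(F,G)$ and $\Ext^j(G,E)$ vanish for $j\neq0,1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A non-zero proper subobject and its quotient would have negative integer central charges with sum $-1$.

(ii) A non-zero subobject of rank $0$ violates semistability. If there is none, every non-zero proper subobject has rank $1$. The quotient then has phase $1$, so the object is stable.

(iii) The image of $F\to G$ has rank $1$ by (ii). The kernel therefore has rank $0$ and vanishes, and the cokernel is stable by (i). A non-zero map $G\to E$ is surjective by (i), and its kernel is stable by (ii).

(iv) This follows from the order of the phases and Serre duality.
\end{proof}

In particular, Section~\ref{facts} applies to $v$, $\alpha$ and $\alpha+v$.

\begin{lemma}\label{key}
Let $C$ be a smooth connected projective curve, and let $\CE$ be a family defining a non-constant map $C\to M(v)$. For every line bundle $L$ on $C$, all stable factors of $\Phi_\CE(L)$ have phase in the open interval $(0,1)$. The rank of $\Phi_\CE(L)$ is positive and independent of $L$. If it is $1$, then $\Phi_\CE(L)$ is stable.
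\end{lemma}
\begin{proof}
Let $A$ be a stable object, and let $\CH=\RHom(A,\CE)\in D^b(C)$. The derived fiber of $\CH$ at $x$ is $R\Hom(A,\CE_x)$, and
\[ R\Hom(A,\Phi_\CE(L))=R\Gamma(C,\CH\otimes L). \]
Since $C$ is a smooth curve, $\CH=\bigoplus_j\CH^j[-j]$.

Suppose $A$ has phase $\geq1$. Then $\Ext^j(A,\CE_x)=0$ for all $j<0$ and all $x$. Hence $\CH^j=0$ for $j<0$, and $\CH^0$ is torsion free. As the map is non-constant, $\CE_x\not\cong A$ for general $x$, and then $\Hom(A,\CE_x)=0$. So $\CH^0=0$, and $\Hom(A,\Phi_\CE(L))=0$.

Suppose $A$ has phase $\leq0$. The group $\Ext^j(A,\CE_x)$ is dual to $\Hom(\CE_x,A[2-j])$. It vanishes for all $x$ if $j\geq2$, and for general $x$ if $j=1$. Hence $\CH^j=0$ for $j\geq2$, and $\CH^1$ is torsion. Therefore
\[ \Hom(\Phi_\CE(L),A)^\vee=\Ext^2(A,\Phi_\CE(L))=H^1(C,\CH^1\otimes L)=0 . \]

These two vanishings prove the first claim. The rank is independent of $L$ because $r(v)=0$. If it were $0$, all $\Phi_\CE(L)$ would vanish, which is impossible since their class depends on $\deg L$. Finally, every stable factor has positive integer rank, so in rank $1$ there is only one factor.
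\end{proof}

Thus $r$ takes a positive integer value on every curve in $X=M(v)$. It is the degree with respect to the nef divisor of Bayer and Macr\`i \cite{BM14a}. Since $r(\beta)=1$, a stable map of class $\beta$ has exactly one non-contracted component, and this component maps birationally onto its image. Moreover, $\beta$ is primitive, and it is positive on the ample classes close to this nef divisor.

\subsection{Proof of Proposition~\ref{realize}}\label{secreal}
Let $N$ be the lattice with basis $e_1,\dots,e_4$, where $e_j^2=-4$, $(e_j,e_{j+1})=1$, and all other pairings vanish. For $x=\sum x_je_j$ we have
\[ -x^2=2\sum_jx_j^2+x_1^2+x_4^2+\sum_{j=1}^3(x_j-x_{j+1})^2 . \]
Hence $N$ is negative definite and contains no vector of square $-2$.

Define an even lattice $\Lambda$ with basis $v,\alpha,e_1,\dots,e_4$ by \eqref{gram} and
\[ (v,e_j)=0,\qquad (\alpha,e_j)=t\,\delta_{1j}, \]
where $t$ is a large integer. The projection of $\alpha$ to the orthogonal complement of $\BZ v\oplus N$ has positive square for $t\gg0$. So $\Lambda$ has signature $(2,4)$. The minor of the Gram matrix with rows $e_1,e_2,e_3$ and columns $e_2,e_3,e_4$ equals $1$, so the discriminant group is generated by three elements. An even indefinite lattice whose rank exceeds the length of its discriminant group by at least $3$ splits off a hyperbolic plane $U$ \cite[Corollary 1.13.5]{Nik79}. Thus $\Lambda\cong U\oplus\Lambda_0$ with $\Lambda_0$ even of signature $(1,3)$. By \cite[Corollary 2.9]{Mor84}, $\Lambda_0$ is the Picard lattice of a projective K3 surface $S$. We identify $\Lambda$ with the algebraic Mukai lattice of $S$.

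Define $Z$ by $Z(v)=-1$, $Z(\alpha)=i$ and $Z(N)=0$. Its real and imaginary parts span the positive plane $N^\perp\otimes\mathbb R$, and its kernel contains no vector of square $-2$. After changing the identification by $\mathrm{id}_U\oplus-\mathrm{id}_{\Lambda_0}$ if necessary, this plane has the standard orientation. By \cite[Theorem 1.1]{Bri08}, $Z$ is then the central charge of a stability condition in the distinguished component. The pair $(v,\alpha)$ is basic.

For the second claim we use \cite[Corollary 2]{Obe22a} and the remark following it. Consider pairs consisting of a variety of $K3^{[n]}$ type and a primitive Hodge class in $H_2$ which is positive on a K\"ahler class. Two such pairs are deformation equivalent, through Hodge classes, if and only if the classes have the same square and, up to sign, the same residue in $H_2/H^2\cong\BZ/(2n-2)$. Every primitive class has square and residue of the form
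\begin{equation}\label{invariants} 2h-2-\frac{k^2}{2n-2}\qquad\text{and}\qquad\pm k \end{equation}
for some $h,k\in\BZ$, as one sees on a Hilbert scheme. These are the invariants of the class $\beta$ just constructed. \qed

\section{Rational curves}
\subsection{Overview}
We prove Theorem~\ref{thmA}. Lemma~\ref{cones} turns pencils into curves. Lemma~\ref{key} and the resolution of the diagonal of $\p^1$ turn curves into pencils. The virtual classes are then compared in $K$-theory.

\subsection{The isomorphism}
Let $M=\Mbar_{0,0}(X,\beta)$. A tree with more than one vertex has two leaves, and an unmarked stable map of genus $0$ cannot contract a leaf. So every map in $M$ has domain $\p^1$ and is birational onto its image. In particular, $M$ is an algebraic space. It suffices to identify $P$ and $M$ as \'etale sheaves, so we work \'etale locally on a test scheme $T$.

By Lemma~\ref{cones}(iv), the complex $K$ has amplitude $[0,1]$. A $T$-point of $P$ is therefore locally an isomorphism class of the following data: families $F$ and $G$ of stable objects of classes $\alpha$ and $\alpha+v$, a vector bundle $V$ of rank $2$, and a morphism $F\otimes V\to G$ such that $V_t\to\Hom(F_t,G_t)$ is injective for all $t$. Let $\pi:\p(V)\to T$ be the projection. Since $R\pi_*\CO(1)=V^\vee$, a morphism $F\otimes V\to G$ is the same as a morphism $\pi^*F(-1)\to\pi^*G$. Complete it to a triangle
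\begin{equation}\label{triangle} \pi^*F(-1)\to\pi^*G\to\CE . \end{equation}
By Lemma~\ref{cones}(iii), $\CE$ is a family of stable objects of class $v$. It is well defined up to isomorphism, so it defines a map $\p(V)\to X$. This map has class $\beta$ on each fiber, because $R\pi_*\CE=G$. We obtain a morphism $P\to M$.

Conversely, consider a $T$-point of $M$. Locally its domain is a projective bundle $\pi:\p(V)\to T$, and the map is given by a family $\CE$. After twisting by a power of $\CO(1)$, the fibers of $R\pi_*\CE$ have class $\alpha+v$. This determines $\CE$ up to a line bundle on $T$. Put $L=(V/\CO(-1))^\vee$, which has degree $-1$ on the fibers, and
\[ G=R\pi_*\CE,\qquad F=R\pi_*(\CE\otimes L). \]
By base change and Lemma~\ref{key}, these are families of stable objects of classes $\alpha+v$ and $\alpha$. The resolution
\[ 0\to\CO(-1)\boxtimes L\to\CO\to\CO_\Delta\to0 \]
of the relative diagonal yields a triangle \eqref{triangle}, whose second map is the adjunction. The first map is non-zero at every point of $\p(V)$, since otherwise a fiber of $\CE$ would be $G_t\oplus F_t[1]$. So we obtain a $T$-point of $P$, independent of the choices.

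The composition $M\to P\to M$ is the identity by construction. For the other composition, start with a pencil and form \eqref{triangle}. Under the isomorphism $G\cong R\pi_*\CE$, its second map is the adjunction. The old and the new triangle thus complete the same morphism $\pi^*G\to\CE$. Their first terms are therefore isomorphic, compatibly with the maps to $\pi^*G$. This isomorphism comes from $T$, because $\pi^*$ is fully faithful. So we recover the original pencil, and $P\cong M$.

\subsection{The virtual class}
Let $f:\p(V)\to X$ be the universal map over $P$. From \eqref{triangle} and \eqref{tangent} we get
\begin{align*}
f^*T_X=2-[\CE,\CE]
&=2-[\CF,\CF]-[\CG,\CG]+K(1)+[\CG,\CF](-1)\\
&=T_B-2+K(1)+[\CG,\CF](-1).
\end{align*}
Hence $R\pi_*f^*T_X=T_B-2+K\otimes V^\vee$. We also have $R\pi_*T_\pi=V\otimes V^\vee-1$. The reduced theory removes a trivial line bundle from the obstructions, so its virtual tangent class is
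\[ R\pi_*f^*T_X-R\pi_*T_\pi+1=T_B+(K^0-V)\otimes V^\vee-K^1\otimes V^\vee . \]
This is $T_{\Gr(2,K^0)}-V^\vee\otimes K^1$, the virtual tangent class of the zero scheme $P$.

By Siebert's formula \cite{Sie04}, the virtual class of a projective scheme depends only on the scheme and on the virtual tangent class in $K$-theory. The two virtual classes therefore agree. The last assertion of Theorem~\ref{thmA} is the Thom--Porteous formula \cite[Theorem 14.4]{Ful98} for the locus where $K^0\to K^1$ has a kernel of dimension at least $2$. \qed

\section{The Hecke correspondence}
\subsection{Overview}
We first present $\Gamma$ as a zero scheme in two ways and determine its dimension. We then show that $\Mbar_{0,2}(X,\beta)$ is residual to the diagonal in $\Gamma\times_B\Gamma$.

\subsection{The scheme of triangles}\label{secGamma}
Consider the \'etale sheaf of isomorphism classes of families of exact triangles $F\to G\to E$ whose vertices are stable objects of $\CA$ of classes $\alpha$, $\alpha+v$ and $v$. All maps in such a triangle are fiberwise non-zero, since stable objects are indecomposable. A triangle is determined up to isomorphism by any one of its maps. By Lemma~\ref{cones}(iii), every fiberwise non-zero map $F\to G$ or $G\to E$ occurs. So the sheaf is represented by a projective scheme $\Gamma$ with two descriptions.
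\begin{enumerate}
\item[(a)] Let $\ell$ be the tautological line bundle on $\p(K^0)\to B$. Then $\Gamma$ is the zero scheme of $\ell\to K^1$.
\item[(b)] Write $\RHom(\CG,\CE)=[R^0\to R^1]$ on $M(\alpha+v)\times X$. Then $\Gamma$ is the zero scheme of $\CO(-1)\to R^1$ on $\p(R^0)$.
\end{enumerate}
We choose $K^0$ and $R^0$ of rank at least $2$. The spaces $M(\alpha)$ and $M(\alpha+v)$ have dimensions $2h$ and $2(h+n+k-1)$, and $\chi(G,E)=2-2n-k$. In both descriptions the expected dimension is therefore
\[ 2n+m=\tfrac12\dim(X\times B). \]
Let $\varepsilon:\Gamma\to X$ be the projection.

\begin{lemma}\label{lagr}
The map $\Gamma\to X\times B$ is finite, and its image is Lagrangian for the form $\eta_v+\eta_\alpha-\eta_{\alpha+v}$. The scheme $\Gamma$ is a local complete intersection of pure dimension $2n+m$ (or is empty), and $[\Gamma]$ is the localized top Chern class in both (a) and (b).
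\end{lemma}
\begin{proof}
The fiber of $\Gamma$ over $(F,G)\in B$ is $\p\Hom(F,G)$. Its map to $X$ sends lines to curves of class $\beta$. Hence this map is finite, and so is $\Gamma\to X\times B$.

Let $Y$ be a smooth projective variety, generically finite over an irreducible component of $\Gamma$, on which the three Brauer classes vanish. Then $Y$ carries a triangle of untwisted families. By additivity of the Chern character, the pullback of $\eta_v+\eta_\alpha-\eta_{\alpha+v}$ vanishes in $H^2(Y,\BC)$, and hence as a holomorphic form. So every component of $\Gamma$ has isotropic image, and has dimension at most $2n+m$. As this is the expected dimension, both defining sections are regular.
\end{proof}

On $\Gamma$ consider the vector bundles
\[ Q=\mathcal Hom(\ell,K^0/\ell),\qquad W=\mathcal Hom(\ell,K^1), \]
and the class $\mathcal N=W-Q$ of rank $m$. Normalize the universal objects on $\Gamma$ so that they form a triangle. Then $\CF=\CG-\CE$ in $K$-theory, and
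\[ \mathcal N=1-[\CF,\CG]=1-[\CG,\CG]+[\CE,\CG]. \]
By \eqref{tangent}, Serre duality and description (b), we find
\begin{equation}\label{Ndual}
\mathcal N^\vee=T_{M(\alpha+v)}+[\CG,\CE]-1,\qquad T_\Gamma=\varepsilon^*T_X+\mathcal N^\vee .
\end{equation}
Here $T_\Gamma$ is the virtual tangent bundle, which for a local complete intersection is independent of the embedding \cite[B.7.6]{Ful98}.

\subsection{Residual intersection}
Define $\kappa$ by
\begin{equation}\label{kappa} \varepsilon_*\big(c_m(\mathcal N)\cap[\Gamma]\big)=\kappa\,[X]. \end{equation}

\begin{prop}\label{residual}
We have $\mathsf T^t\circ\mathsf T=\mathsf Q_\beta+\kappa[\Delta_X]$. Moreover, for all $j\geq1$,
\begin{equation}\label{descendent}
\ev_*\big(\psi^{j-1}\cap[\Mbar_{0,1}(X,\beta)]^{\red}\big)=\varepsilon_*\big(c_{m+j}(\mathcal N)\cap[\Gamma]\big).
\end{equation}
\end{prop}
\begin{proof}
Let $a$ and $b$ be the ranks of $W$ and $Q$, so that $a-b=m$ and $b\geq1$. The bundle $\p(Q)\to\Gamma$ parametrizes the planes $V$ with $\ell\subset V\subset K^0$. On it we have $\CO(1)=\mathcal Hom(V/\ell,\ell)$; let $\zeta=c_1(\CO(1))$. The pushforward of $\zeta^{i-1}$ to $\Gamma$ is $c_{i-b}(-Q)$.

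The map $V/\ell\to K^1$ is a section $s'$ of $W(1)$. By Theorem~\ref{thmA}, its zero scheme is the universal curve $\Mbar_{0,1}(X,\beta)$, and $\psi=\zeta$. There is an exact sequence
\[ 0\to W(1)\to V^\vee\otimes K^1\to W\to0 \]
on the bundle of flags $\ell\subset V\subset K^0$ over $B$. The virtual class of $\Mbar_{0,1}$ is the flat pullback of that of $\Mbar_{0,0}$. By Theorem~\ref{thmA}, Lemma~\ref{lagr} and the functoriality of Gysin maps \cite[Theorem 6.5]{Ful98}, it is thus the localized top Chern class of $s'$ on $\p(Q)$. The pushforward of $\zeta^{j-1}c_a(W(1))$ to $\Gamma$ is
\[ \sum_{i\geq0}c_{a-i}(W)\,c_{i+j-b}(-Q)=c_{m+j}(\mathcal N). \]
This proves \eqref{descendent}.

Now let $Y=\Gamma\times_B\p(K^0)$, with second tautological line $\ell'$. The fiber product $\Gamma\times_B\Gamma\subset Y$ is the zero scheme of the section $s:\ell'\to K^1$. By Lemma~\ref{lagr}, the localized top Chern class of $s$ is $\Delta_B^![\Gamma\times\Gamma]$. Its image under $\varepsilon\times\varepsilon$ is $\mathsf T^t\circ\mathsf T$.

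Let $\widetilde Y\to Y$ be the blowup of the locus $\ell'=\ell$. It parametrizes triples $(\ell,\ell',V)$ with $\ell,\ell'\subset V$, and is a $\p^1$-bundle over $\p(Q)$. The exceptional divisor $D\cong\p(Q)$ is the zero scheme of $\ell'\to V/\ell$, so $c_1(\CO(D))|_D=-\zeta$. On $\widetilde Y$ the section $s$ factors as
\[ \ell'\to V/\ell\xrightarrow{\ s'\ }K^1 . \]
The zero scheme of $s'$ in $\widetilde Y$ is $\p(V)\times_P\p(V)=\Mbar_{0,2}(X,\beta)$. Its localized top Chern class is the reduced virtual class, again by flat pullback. By the residual formula \cite[Example 14.1.4]{Ful98}, the localized top Chern class of $s$ on $\widetilde Y$ is
\[ [\Mbar_{0,2}(X,\beta)]^{\red}+\sum_{i\geq1}c_{a-i}(W)\,\zeta^{i-1}\cap[D]. \]
We push this forward to $X\times X$. The first term gives $\mathsf Q_\beta$. The map from $D$ factors through $\Gamma$ and the diagonal of $X$, and the second term pushes forward to
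\[ \sum_{i\geq1}c_{a-i}(W)\,c_{i-b}(-Q)\cap[\Gamma]=c_m(\mathcal N)\cap[\Gamma] \]
on $\Gamma$. It therefore contributes $\kappa[\Delta_X]$.
\end{proof}

Lemma~\ref{lagr} and Proposition~\ref{residual} prove Theorem~\ref{thmB}, except for the value of $\kappa$.

\subsection{A smoothness criterion}
\begin{prop}\label{smooth}
If every map $\p^1\to X$ of class $\beta$ is an immersion, then $\Gamma$ is smooth and $\Gamma\to X\times B$ is an immersion.
\end{prop}
\begin{proof}
Every tangent vector of a projective space is tangent to a line. So the maps $\p\Hom(F,G)\to X$ are unramified, and hence so is $\Gamma\to X\times B$.

Let $F\xrightarrow{\varphi}G\xrightarrow{\rho}E\xrightarrow{\delta}F[1]$ be a point of $\Gamma$. The section in (a) is transverse at this point if the map
\[ \Ext^1(F,F)\oplus\Ext^1(G,G)\to\Ext^1(F,G),\qquad(x,x')\mapsto x'\varphi-\varphi x \]
is surjective. By Serre duality, we must show that a class $u\in\Ext^1(G,F)$ with $\varphi u=0$ and $u\varphi=0$ vanishes. The first equation gives $u=\delta t$ for some $t:G\to E$. The second then gives $t\varphi=\rho s$ for some $s:F\to G$. Over the dual numbers we have $(\rho-\epsilon t)(\varphi+\epsilon s)=0$. So the cone of $\varphi+\epsilon s$ is the trivial deformation of $E$. As $\p\Hom(F,G)\to X$ is unramified, $s$ is a multiple of $\varphi$. Then $t\varphi=0$, so $t$ is a multiple of $\rho$, and $u=0$.
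\end{proof}

\section{The Igusa cusp form}
\subsection{Overview}
Let $\CD=D^b(S)$. We use three known results.

\medskip
\noindent\textbf{(U) Universality} (\cite[Theorem 2.9, Remarks 2.1 and 2.2]{Obe22b}, based on \cite{Mar08}). Let $M(w)$ be a smooth projective moduli space of stable sheaves or stable objects on a K3 surface, of dimension $>2$, and let $\CG$ be its universal object with Markman's normalization of the Chern character. Let $E$ be an object of class $v$. The integral over $M(w)$ of a fixed polynomial in the classes $c_i(T_{M(w)})$ and $\ch_i\RHom(\CG,E)$ depends only on $w^2$, $(w,v)$ and $v^2$.

\medskip
\noindent\textbf{(Q) Quot schemes} (\cite[Theorem 1.2]{Obe24a}). Let $I$ be the ideal sheaf of $n$ points on a K3 surface, and let $\gamma$ be an effective class with $\gamma^2=2h-2$. Let $\Quot(I,(0,\gamma,k))$ be the scheme of quotients of $I$ with Mukai vector $(0,\gamma,k)$. Its reduced virtual tangent class is $[\mathcal K,\mathcal Q]+1$, where $\mathcal K$ and $\mathcal Q$ are the universal kernel and quotient. Its virtual Euler number is
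\[ (-1)^{k-1}\left[\frac{\mathsf G^n}{\mathsf F^2\Delta}\right]_{y^kq^{h-1}} . \]

\noindent\textbf{(I) The trace} (\cite[Theorems 1.1, 1.2 and Remark 1.4]{Obe24a}, using \cite{OPi18,OS20,Nes21}). Let $\gamma$ be primitive as well, and let $A$ be the class of an exceptional curve of $\Hilb^n$. Then
\[
\int\mathsf Q_{\gamma+kA}\cdot[\Delta_{\Hilb^n}]
=\left[-\frac1{\chi_{10}}\right]_{y^kq^{h-1}\tilde q^{n-1}}-e(\Hilb^n)\left[\frac{\mathsf G^n}{\mathsf F^2\Delta}\right]_{y^kq^{h-1}} .
\]
In \cite{Obe24a} the variables are $p=-y$ and $\Theta^2=-\mathsf F^2$. The left side of (I) appears there as the genus $1$ invariant with fixed domain. The two agree by degeneration to a nodal curve, see the proof of \cite[Proposition 1]{Obe18}.

\subsection{Evaluation of $\kappa$}
Let $Y$ be a smooth projective variety, and let $R=[R^0\to R^1]$ be a twisted complex on $Y$ of rank $\varrho=m+1-\dim Y$. Define
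\[ J(Y,R)=\int_{\p(R^0)}c_{\mathrm{top}}(R^1(1))\;c_m\big(T_Y+R(1)-1\big). \]
The pushforward of $c_1(\CO(1))^j\,c_{\mathrm{top}}(R^1(1))$ to $Y$ is $c_{j+1-\varrho}(-R)$. So $J(Y,R)$ is the integral over $Y$ of a polynomial in $c_i(T_Y)$ and $\ch_i(R)$ which depends only on $\dim Y$ and $\varrho$. This polynomial does not change when $R$ is twisted by a $\BQ$-line bundle.

Restrict \eqref{kappa} to a point $E\in X$. By Lemma~\ref{lagr}, description (b) and \eqref{Ndual},
\begin{equation}\label{kappaJ} \kappa=(-1)^m\,J\big(M(\alpha+v),\RHom(\CG,E)\big). \end{equation}
We claim that the right side depends only on $n,h,k$. If $\dim M(\alpha+v)>2$, this is (U). If $M(\alpha+v)$ is empty or a point, it is clear. If $M(\alpha+v)$ is a K3 surface, twist invariance shows that the integrand is a fixed combination of $c_2(T)$ and $\ch_1(R)^2-2\varrho\ch_2(R)$. These have degrees $24$ and $v^2+2\varrho^2$, because $\CG$ induces an isometry of Mukai lattices. The claim follows.

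We may therefore compute $J$ in the situation of (Q), with $E=I$ and $\alpha=-(0,\gamma,k)$. Then $v=(1,0,1-n)$ and $\alpha$ satisfy \eqref{gram}. Let $Y$ be the moduli space of torsion free sheaves of class $\alpha+v=(1,-\gamma,1-n-k)$. For $G\in Y$ we have $\Ext^2(G,I)=\Hom(I,G)^\vee=0$, and every non-zero map $G\to I$ is injective. Hence $\Quot(I,(0,\gamma,k))$ is the zero scheme of $\CO(-1)\to R^1$ on $\p(R^0)$, where $R=\RHom(\CG,I)$. The universal kernel is $\mathcal K=\CG(-1)$, so
\[ [\mathcal K,\mathcal Q]+1=[\mathcal K,I]-[\mathcal K,\mathcal K]+1=T_Y+R(1)-1 . \]
By Siebert's formula, the virtual Euler number of the Quot scheme is $J(Y,R)$. Since $m\equiv k-1 \pmod 2$, equation \eqref{kappaJ} and (Q) give
\[ \kappa=\left[\frac{\mathsf G^n}{\mathsf F^2\Delta}\right]_{y^kq^{h-1}} . \]
This completes the proof of Theorem~\ref{thmB}. \qed

\subsection{Proof of Theorem~\ref{thmC}}
Intersecting the first identity of Proposition~\ref{residual} with the diagonal gives
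\begin{equation}\label{trace}
\int_{X\times B}\mathsf T\cdot\mathsf T=\int_{X\times X}\mathsf Q_\beta\cdot[\Delta_X]+\kappa\,e(X).
\end{equation}
The class $\gamma+kA$ on $\Hilb^n$ is primitive, is positive on a K\"ahler class, and has the invariants \eqref{invariants}. By Section~\ref{secreal} and the deformation invariance of reduced Gromov--Witten invariants, the first term on the right of \eqref{trace} is given by (I). Inserting the value of $\kappa$ yields the first equality of the theorem.

By \eqref{Ndual} and the self-duality of $T_X$, and then by \eqref{kappa} and \eqref{descendent},
\begin{align*}
(-1)^me(\Gamma)&=\sum_{j\geq0}\int_{[\Gamma]}c_{m+j}(\mathcal N)\,\varepsilon^*c_{2n-j}(T_X)\\
&=\kappa\,e(X)+\int_{[\Mbar_{0,1}(X,\beta)]^{\red}}\frac{\ev^*c(T_X)}{1-\psi}.
\end{align*}
Subtracting this from \eqref{trace} yields the second equality. \qed

\medskip
For example, let $n=h=2$ and $k=-1$, so that $v$ and $\alpha$ span the lattice $A_2$. Then $\Gamma$ is a Lagrangian sixfold in a product of three fourfolds. We have $\kappa=62$, and \cite[Proposition 1]{Obe18} gives $5265$ for the trace of $\mathsf Q_\beta$. The self-intersection number is $5265+62\cdot324=25353$.

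\subsection{Proof of Corollary~\ref{corC}}
Let $(v,\alpha)$ be a basic pair spanning a positive definite lattice $L$. Every basis of $L$ with the same orientation is again basic, and its first vector has positive square. Write $\nu(v,\alpha)$ for $\nu(M(v),\beta)$. Clearly $\nu(v,\alpha)=\nu(v,\alpha+v)$.

Rotating the triangle $F\to G\to E$ to $E[-1]\to F\to G$ gives an isomorphism
\[ \Gamma(v,\alpha)\cong\Gamma(\alpha+v,-v), \]
compatible with the maps to the three moduli spaces. Both sides thus have the same self-intersection, the same dimension and the same $e(\Gamma)$. Since $m\equiv\dim\Gamma \pmod 2$, Theorem~\ref{thmC} gives $\nu(v,\alpha)=\nu(\alpha+v,-v)$.

These two substitutions generate $\mathrm{SL}_2(\BZ)$, so $\nu$ takes the same value on all oriented bases of $L$. Reversing the orientation by $\alpha\mapsto-\alpha$ replaces $k$ by $-k$, which does not change the deformation invariants \eqref{invariants}. \qed

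\section{Elliptic curves}
\subsection{Overview}
A map of class $\beta$ from an elliptic curve $C$ to $M(v)$ gives a functor $\Phi_\CE$ which sends points to stable objects. By Lemma~\ref{key}, it also sends line bundles to stable objects. We may therefore compose it with autoequivalences of $D^b(C)$.

\subsection{Proof of Theorem~\ref{thmD}}
Let $C\to T$ be an elliptic curve with zero section $0$. For any basic pair $(v,\alpha)$, with no condition on $v^2$, let $\mathsf E_C(v,\alpha)$ be the \'etale sheaf on $T$-schemes of families $\CE$ over $C$ such that
\begin{itemize}
\item all fibers $\CE_x$ are stable of class $v$, and
\item $\Phi_{\CE_t}(\CO_{C_t})$ has class $\alpha$ for all $t$.
\end{itemize}
Families are taken up to isomorphism, even shifts, and line bundles from the base. No $\CE_t$ defines a constant map, since $\alpha\notin\BZ v$. The group scheme $C\times_T\Pic^0(C/T)$ acts on $\mathsf E_C(v,\alpha)$ by translation and tensor product.

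Suppose $v^2>0$. A map $C\to M(v)$ of class $\beta$ is locally given by an element of $\mathsf E_C(v,\alpha)$, and the possible choices form a torsor under $\Pic^0(C/T)$. Sending a curve of genus $1$ to its Jacobian defines a morphism $M_{1,0}(M(v),\beta)\to M_{1,1}$. Its base change to $T$ is
\begin{equation}\label{quotient}
\big[\Mor_\beta(C,M(v))\,/\,C\big]=\big[\mathsf E_C(v,\alpha)\,\big/\,C\times_T\Pic^0(C/T)\big].
\end{equation}
The two basic pairs in the theorem are equally oriented bases of one lattice. It therefore suffices to show that the right side of \eqref{quotient} is invariant, functorially in $C\to T$, under the generators
\[ (v,\alpha)\mapsto(v,\alpha+v),\qquad(v,\alpha)\mapsto(\alpha,-v) \]
of $\mathrm{SL}_2(\BZ)$.

For the first, tensor product with $\CO_C(0)$ is an isomorphism $\mathsf E_C(v,\alpha)\to\mathsf E_C(v,\alpha+v)$. A translate of $\CO_C(0)$ differs from $\CO_C(0)$ by a line bundle of degree $0$. So this isomorphism is equivariant up to an automorphism of $C\times_T\Pic^0(C/T)$.

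For the second, identify $C$ with $\Pic^0(C/T)$, let $\mathcal P$ be the Poincar\'e bundle on $C\times_TC$, and put
\[ \widehat\CE=R\mathrm{pr}_{2*}(\mathrm{pr}_1^*\CE\otimes\mathcal P). \]
The fiber of $\widehat\CE$ at $L\in\Pic^0(C_t)$ is $\Phi_{\CE_t}(L)$. It has class $\alpha$, and it is stable by Lemma~\ref{key}. The Fourier--Mukai transform of $\CO_{C_t}$ is $\CO_0[-1]$, so $\Phi_{\widehat\CE_t}(\CO_{C_t})$ has class $-v$. Hence, for every basic pair, we obtain a map
\[ \mathsf E_C(v,\alpha)\to\mathsf E_C(\alpha,-v),\qquad\CE\mapsto\widehat\CE . \]
By Mukai's inversion formula \cite{Muk81}, two successive such maps compose to $(-1)^*[-1]$, up to a line bundle from the base. So they are all isomorphisms. They exchange translations and tensor products with line bundles of degree $0$, up to sign \cite{Muk81}, and therefore induce isomorphisms of the quotients \eqref{quotient}. \qed

\subsection{Proof of Corollary~\ref{corD}}
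For a very general cubic fourfold, $Z$ embeds $\Lambda=A_2$ as a lattice in $\BC$. Hence every primitive $v$ belongs to a basic pair $(v,\alpha)$ spanning $A_2$. The class $\beta$ generates the group $\Lambda/\BZ v$ of integral Hodge classes in $H_2(M(v),\BZ)$, so it is the class of minimal degree. The Fano variety of lines is $M(v')$ for a root $v'\in A_2$ \cite{LPZ23}. By \cite{NO21}, it contains exactly $3780$ elliptic curves of minimal degree with a given general $j$-invariant. Maps of class $\beta$ are birational onto their images, so the curves to be counted are the points of a fiber of $j:M_{1,0}(M(v),\beta)\to\mathbb A^1$. The claim follows from Theorem~\ref{thmD}. \qed

\end{document}
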